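\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{numbered}[theorem]{}
\newenvironment{verification}{\begin{proof}[Verification]}{\end{proof}}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Site}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\At}{\mathbf{hAt}}

\title{Homotopy types of atomic objects}
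\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

An object $T$ of a topos is an \textit{atom} if the functor $(-)^T$ has a right adjoint. Lawvere proposed this property as an intrinsic expression of infinitesimal size, and Ruiz Hern\'andez and Sol\'orzano \cite{RS} have asked whether an atom of a McLarty topos can fail to be contractible. We show that it can, even in the Cahiers topos of synthetic differential geometry and in the Zariski topos of an algebraically closed field, and we determine the extent of the failure.

\textbf{Contractible atoms.} The atoms of these two toposes are the spectra of Weil algebras. By repeatedly passing to the degree zero part of a grading, any Weil algebra can be reduced to a \textit{core}. We prove that the core is a complete invariant of homotopy type. In particular, an atom is contractible exactly when its core is the ground field.

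\textbf{Non-contractible atoms.} In either topos, a monoid occurs as the monoid of homotopy classes of endomorphisms of an atom if and only if it is finite and has a zero. The analogous statement holds for categories with finitely many objects.

\textbf{Atoms in other toposes.} When the topos is allowed to vary, the finiteness condition disappears: every small category with zero morphisms is a homotopy category of atoms.

\section*{Introduction}

\subsection*{Outline of the paper}

Section \ref{secBackground} states the question, reviews what was known about it, and introduces the toposes in which we work. In Section \ref{secRepresentability} we identify their atoms, which turns the question into one about finite-dimensional algebras. Section \ref{secCores} classifies these atoms up to homotopy equivalence (Theorem \ref{thmCores}).

Section \ref{secRealisation} contains the answer to the question (Example \ref{exSmall}) and the two realisation theorems (Theorems \ref{thmFinite} and \ref{thmSmall}). It does not depend on Section \ref{secCores}. We close in Section \ref{secFuture} with some problems that remain.

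\subsection*{Conventions}

We work in {\sc zfc}. Algebras are commutative, associative and unital, and $\Alg(A,B)$ is the set of homomorphisms from $A$ to $B$. A \textit{point} of an object $c$ is a morphism $1 \to c$, and $|c|$ is the set of points. We identify the objects of a subcanonical site with the sheaves that they represent. A category \textit{has zero morphisms} if it is enriched in pointed sets; for a monoid this means that there is an element $0$ with $0x=0=x0$ for all $x$.

\subsection*{Related work}

The notion of core is modelled on Stong's classification of finite topological spaces \cite{Stong}. Weil algebras with unusually few automorphisms have been studied by Kure\v{s} and Mikulski \cite{KM}. For questions of homotopy one must control the non-invertible endomorphisms as well.

The strategy of attaching a rigid algebra to a combinatorial structure is familiar from other realisation problems. Costoya and Viruel \cite{CV} use it to realise finite groups by self-equivalences of rational spaces. Perepechko \cite{Per} realises affine algebraic monoids, with an isolated zero adjoined, by endomorphisms of non-associative algebras. Our algebras have to be commutative, associative and local, and our monoids may have zero divisors.

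\section{Background}
\label{secBackground}

\subsection*{Atoms and contractibility}

\begin{definition}[Precohesive toposes \cite{Law07,Menni}]
A topos $\E$ is \textbf{precohesive} over $\Set$ if its global sections functor $\Gamma$ belongs to a string of adjoints
$$\Pi \dashv \Delta \dashv \Gamma \dashv \nabla$$
in which $\Delta$ is full and faithful, $\Pi$ preserves finite products, and the canonical map $\Gamma X \to \Pi X$ is always surjective. An object $X$ is \textbf{connected} if $\Pi X = 1$. The topos is \textbf{sufficiently cohesive} if its subobject classifier is connected. It satisfies the \textbf{continuity axiom} if $\Pi(X^{\Delta S}) \to (\Pi X)^S$ is a bijection for all objects $X$ and sets $S$.
\end{definition}

\begin{definition}[Homotopy \cite{Law07}]
The \textbf{homotopy category} of $\E$ has the same objects as $\E$, and has hom sets $[X,Y] = \Pi(Y^X)$. An object $T$ is \textbf{contractible} if $T^X$ is connected for every $X$, that is, if $T$ is terminal in the homotopy category.
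\end{definition}

Since $\Gamma \to \Pi$ is surjective, every element of $[X,Y]$ is the class of a morphism $X \to Y$.

\begin{definition}[Atoms \cite{Law80,Yetter}]
An object $T$ is an \textbf{atom} (also called \textit{atomic} or \textit{tiny}) if $(-)^T : \E \to \E$ has a right adjoint. We write $\At(\E)$ for the full subcategory of the homotopy category whose objects are the atoms.
\end{definition}

\begin{numbered}
The motivating atom is the object $\{x \mid x^2=0\}$ of first-order infinitesimals on the line, which is contracted by scalar multiplication. Lawvere \cite{Law11} proposes to start from an infinitesimal object $T$ and to recover the line from $T^T$. As explained in \cite{RS}, an important condition in this approach is that $\Pi(X^T) \cong \Pi X$ for all $X$, which amounts to contractibility of $T$.

It is therefore natural to ask whether contractibility follows from being an atom. Ruiz Hern\'andez and Sol\'orzano pose this for \textit{McLarty toposes}: two-valued toposes in which supports split and which are precohesive over a Boolean base. These include all toposes precohesive over $\Set$.
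\end{numbered}

\begin{question}[\cite{RS}]
\label{qMain}
Does there exist a McLarty topos with a non-contractible atom?
\end{question}

\begin{numbered}
It is shown in \cite[Theorem D]{RS} that atoms of McLarty toposes are connected, and the authors report knowing no non-contractible atom in any precohesive setting. The first sentence of \cite[Theorem E]{RS} asserts, further, that there is none in a Grothendieck topos precohesive over $\Set$. All our examples lie in such toposes, so they show that this assertion does not hold as stated. We use no results from \cite{RS}.
\end{numbered}

The following standard observation gives a necessary condition on $\At(\E)$.

\begin{lemma}
\label{lemProjective}
Let $\E$ be precohesive over $\Set$ and let $T$ be an atom. Then $\E(T,-)$ preserves colimits and $T$ is connected. Consequently $\At(\E)$ has zero morphisms.
\end{lemma}

\begin{proof}
The functor $\E(T,-) = \Gamma \circ (-)^T$ is a composite of left adjoints. Hence $\Set(\Pi T,2) \cong \E(T,1+1)$ has two elements, and so $\Pi T=1$. Thus $[1,T]$ and $[T,1]$ are singletons, which says that the atom $1$ is a zero object of $\At(\E)$.
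\end{proof}

\subsection*{Sites}

We use a known sufficient condition for precohesion; see \cite{Johnstone,Menni}.

\begin{lemma}[Precohesion from a site]
\label{lemSite}
Let $\Site$ be a small subcanonical site with finite products. Suppose that every object has a point, and that every covering sieve on an object $c$ contains all points of $c$ and is connected as a category. Then the topos of sheaves on $\Site$ is precohesive over $\Set$, and is a McLarty topos. Moreover:
\begin{enumerate}[(a)]
\item $\Pi X$ is the quotient of $X(1)$ by the equivalence relation generated by $x \circ p \sim x \circ q$, for $x \in X(c)$ and $p,q \in |c|$;
\item If some object of $\Site$ has two points, then the topos is sufficiently cohesive.
\end{enumerate}
\end{lemma}

\begin{proof}
Constant presheaves are sheaves because covering sieves are connected. So $\Delta$ is the constant presheaf functor, which is full and faithful, and $\Pi$ is the colimit over $\Site^{\mathrm{op}}$. This colimit has the description in (a) because every object has a point. It preserves finite products because $\Site^{\mathrm{op}}$ is sifted.

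On presheaves, $\Gamma$ has the right adjoint $(\nabla S)(c) = S^{|c|}$. Its values are sheaves, since $\Gamma$ inverts the inclusion of each covering sieve. Every non-empty sheaf has a point, so the topos is two-valued and its supports split.

For (b), let $p \ne q$ be points of $c$. The characteristic map $c \to \Omega$ of $p$ is true at $p$ and false at $q$, so $\Omega$ is connected by (a).
\end{proof}

\begin{definition}[Weil algebras]
A \textbf{Weil algebra} over a field $k$ is a finite-dimensional $k$-algebra $W = k \oplus \mm$ in which $\mm$ is a nilpotent ideal.
\end{definition}

\begin{definition}[The Cahiers and Zariski toposes]
\label{defToposes}
We treat two cases in parallel.
\begin{itemize}
\item In the \textbf{smooth case}, $k=\mathbb{R}$ and $\Site$ is the opposite of the category of $C^\infty$-rings $C^\infty(U) \otimes W$, where $U$ is a non-empty connected open subset of some $\mathbb{R}^n$ and $W$ is a Weil algebra.
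\item In the \textbf{algebraic case}, $k$ is algebraically closed and $\Site$ is the category of non-empty connected affine schemes of finite type over $k$.
\end{itemize}
In both cases the topology is generated by open covers, and $\E_k$ denotes the topos of sheaves. It is the \textbf{Cahiers topos} \cite{Dubuc} in the smooth case and the \textbf{Zariski topos} in the algebraic case. Sets of points and finite-dimensional vector spaces carry the Euclidean topology in the first case and the Zariski topology in the second.
\end{definition}

\begin{numbered}
\label{parFacts}
Write $\OO(c)$ for the algebra corresponding to an object $c$, and $D_W$ for the object corresponding to a Weil algebra $W$. Both sites are subcanonical and have finite products, and both contain the line, whose coordinate we call $t$. We need the following standard facts; see \cite{MR} for the smooth case.
\begin{enumerate}[(i)]
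\item The space $|c|$ is non-empty, connected and $T_1$. The open subobjects of $c$ that lie in $\Site$ form a base for its topology.
\item Elements of $\OO(c)$ induce continuous functions $|c| \to k$. Those inducing the zero function form a nilpotent ideal.
\item We have $\Site(c,D_W) = \Alg(W,\OO(c))$ and $\OO(c \times D_W) = \OO(c) \otimes W$. Every cover of $c \times D_W$ is refined by the product of $D_W$ with a cover of $c$.
\item Let $\mm_p \subseteq \OO(c)$ be the ideal of a point $p$ and let $n \geqslant 1$. Then $W = \OO(c)/\mm_p^n$ is a Weil algebra, and every $f : c' \to c$ with $f^*(\mm_p^n)=0$ factors through $D_W \to c$.
\end{enumerate}
A covering sieve on $c$ contains every point of $c$. It is connected, because each of its members receives a morphism from a point and $|c|$ is connected. So Lemma \ref{lemSite} applies, and $\E_k$ is a sufficiently cohesive McLarty topos.
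\end{numbered}

\begin{numbered}
\label{parContinuity}
The Cahiers topos also satisfies the continuity axiom. Say that two points of a sheaf $X$ are \textit{joined} if they are the values at $0$ and $1$ of a path $\mathbb{R} \to X$. This relation is reflexive and symmetric. It is transitive because paths can be reparametrised to be constant near their ends, and then glued along an open cover of $\mathbb{R}$. Any two points of an object of $\Site$ are joined, so this is the relation of Lemma \ref{lemSite}(a). Choosing points and paths coordinatewise, we see that $\Pi$ preserves all small products.
\end{numbered}

\section{Atoms and representability}
\label{secRepresentability}

It is well known that the objects $D_W$ are atoms \cite{MR,Yetter}. The converse begins with the usual argument that a connected projective object is a retract of a representable one \cite[\S 5.5]{Kelly}.

\begin{theorem}[The atoms of $\E_k$]
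\label{thmAtoms}
An object of $\E_k$ is an atom if and only if it is isomorphic to $D_W$ for some Weil algebra $W$.
\end{theorem}

\begin{proof}
($\Leftarrow$) The functor $(-)^{D_W}$ is precomposition with $P = (-) \times D_W : \Site \to \Site$. On presheaves it has a right adjoint, given by right Kan extension. By \ref{parFacts}(iii), $P$ is a cocontinuous functor of sites. Right Kan extension along such a functor takes sheaves to sheaves \cite[Tag 00XK]{Stacks}, so the adjunction restricts to $\E_k$.

($\Rightarrow$) Let $T$ be an atom. By Lemma \ref{lemProjective}, $\E_k(T,-)$ preserves coproducts and epimorphisms. Since $T$ is a quotient of a coproduct of representables, there are $i : T \to c$ and $\rho : c \to T$ with $c \in \Site$ and $\rho i = \mathrm{id}_T$. For the same reason, $i$ factors through some member of any given open cover of $c$.

Let $e = i\rho : c \to c$. Suppose that $e$ took two distinct values $p,q$ on points. By \ref{parFacts}(i) there is a cover of $c$ none of whose members contains both $p$ and $q$, and $i$ could not factor through any of them. So $e$ takes a single value $p$ on points.

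By \ref{parFacts}(ii), $e^*$ therefore maps $\mm_p$ into a nilpotent ideal. By \ref{parFacts}(iv), $e$ factors through some $D_W$. Hence so does $\mathrm{id}_T = \rho e i$, and $T$ is a retract of $D_W$. The corresponding idempotent is given by an endomorphism of $W$, whose image $W'$ is a Weil algebra. Both $T$ and $D_{W'}$ split this idempotent, so they are isomorphic.
\end{proof}

\begin{numbered}
\label{parFamilies}
Let $W$ and $W'$ be Weil algebras. The set $\Alg(W,W')$ is an algebraic subset of the space of linear maps $W \to W'$, and we give it the subspace topology. By \ref{parFacts}(iii),
$$\big((D_W)^{D_{W'}}\big)(c) = \Alg(W,\OO(c) \otimes W')$$
Call an element of this set a \textbf{family} of homomorphisms over $c$. By evaluation, a family induces a continuous map $|c| \to \Alg(W,W')$.

Let $\simeq$ be the equivalence relation on $\Alg(W,W')$ generated by occurring in a common family. We say that related homomorphisms are \textbf{homotopic}. Lemma \ref{lemSite}(a) gives
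$$[D_{W'},D_W] = \Alg(W,W')/{\simeq}$$
compatibly with composition.
\end{numbered}

\begin{lemma}
\label{lemClasses}
Homotopic homomorphisms lie in the same connected component of $\Alg(W,W')$, and there are only finitely many homotopy classes.
\end{lemma}

\begin{proof}
The first claim holds because each $|c|$ is connected. For the second, it suffices to cover $\Alg(W,W')$ by finitely many families.

In the algebraic case, take the tautological families over the irreducible components. In the smooth case, a real algebraic set is a finite union of smooth submanifolds, each diffeomorphic to an open cube $U$ of some dimension \cite[Proposition 2.9.10]{BCR}. A smooth map from $U$ into $\Alg(W,W')$ is a homomorphism $W \to C^\infty(U) \otimes W'$, and hence a family.
\end{proof}

\section{Gradings and cores}
\label{secCores}

The contraction of the first-order infinitesimals comes from a grading of the algebra $k[x]/(x^2)$. In this section we show that gradings account for all homotopy equivalences between atoms of $\E_k$.

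\begin{definition}[Cores]
A \textbf{grading} of a Weil algebra $W$ is a decomposition $W = \bigoplus_{n \in \mathbb{N}} W_n$ with $W_mW_n \subseteq W_{m+n}$. It is \textbf{trivial} if $W=W_0$. A \textbf{core} is a Weil algebra whose only grading is trivial.
\end{definition}

\begin{lemma}
\label{lemCollapse}
For every grading of $W$, the subspace $W_0$ is a Weil algebra, and the inclusion $W_0 \to W$ induces a homotopy equivalence $D_W \to D_{W_0}$.
\end{lemma}

\begin{proof}
The subspace $W_0$ is a subalgebra, and hence a Weil algebra. The projection $\pi : W \to W_0$ is a homomorphism retracting the inclusion. Sending $w \in W_n$ to $t^n \otimes w$ defines a family of endomorphisms of $W$ over the line, equal to $\pi$ at $t=0$ and to the identity at $t=1$.
\end{proof}

The next lemma is the converse that we need. It is closely related to the description of idempotents in algebraic monoids by means of tori \cite{Putcha}. We give a direct proof that covers both cases.

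\begin{lemma}[Degenerating automorphisms yield a grading]
\label{lemDegeneration}
If $\Aut(W)$ is not closed in $\Alg(W,W)$, then $W$ has a non-trivial grading.
\end{lemma}

\begin{proof}
Let $n = \dim W$. Call $\Sigma \subseteq \{1,\dots,n\}^3$ a \textit{pattern} of $W$ if there is a basis $e_1,\dots,e_n$ of $W$ such that the coefficient of $e_l$ in $e_ie_j$ vanishes unless $(i,j,l) \in \Sigma$. Call $a \in \mathbb{R}^n$ a \textit{weight} for $\Sigma$ if $a_i+a_j=a_l$ for all $(i,j,l) \in \Sigma$.

It suffices to find a pattern with a non-zero, non-negative weight. Indeed, the non-negative weights form a rational polyhedral cone, which then contains a non-zero integer vector $a$. Giving $e_i$ the degree $a_i$ defines the required grading.

Let $h$ be a non-invertible endomorphism in the closure of $\Aut(W)$. In both cases we use the fact that the generalised eigenspaces $E_\lambda$ of an algebra automorphism $g$ satisfy $E_\lambda E_\mu \subseteq E_{\lambda\mu}$. This holds because multiplication intertwines $g \otimes g$ with $g$.

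\textit{Smooth case.} Choose automorphisms $g_\nu$ converging to $h$. For a real number $b$, the sum of the complex generalised eigenspaces of $g_\nu$ with $-\log|\lambda| = b$ is stable under conjugation, so it is the complexification of a subspace of $W$. Choose a basis adapted to these subspaces. Its non-zero structure constants give a pattern $\Sigma_\nu$, and the numbers $-\log|\lambda|$ give a weight $a(\nu)$ for $\Sigma_\nu$.

The $g_\nu$ are bounded, so the coordinates $a_i(\nu)$ have a common lower bound. Their sum is $-\log|\det g_\nu|$, which tends to infinity. Thus $M_\nu = \max_i a_i(\nu)$ tends to infinity. There are finitely many patterns, so after passing to a subsequence we may assume that $\Sigma_\nu = \Sigma$ is constant and that $a(\nu)/M_\nu$ converges. The limit is a non-negative weight for $\Sigma$ whose largest coordinate is $1$.

\textit{Algebraic case.} Choose an irreducible curve in $\Alg(W,W)$ that contains $h$ and meets $\Aut(W)$. Let $p$ be a point of its normalisation lying over $h$. Let $K$ be an algebraic closure of its function field, and extend the order of vanishing at $p$ to a valuation $v : K^\times \to \mathbb{Q}$.

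The curve defines an automorphism $g$ of $K \otimes W$. Its matrix entries, in a basis of $W$, are regular at $p$, and its determinant vanishes at $p$. The eigenvalues of $g$ therefore have non-negative valuations with positive sum. A basis adapted to the generalised eigenspaces thus gives a pattern $\Sigma$ of $K \otimes W$ with a non-zero, non-negative weight.

The bases witnessing a given pattern form a closed subscheme of $\mathrm{GL}_n$ defined over $k$. The one for $\Sigma$ has a $K$-point, so it has a $k$-point by the Nullstellensatz. Hence $\Sigma$ is a pattern of $W$.
\end{proof}

\begin{theorem}[Classification of atoms up to homotopy]
\label{thmCores}
Let $W$ be a Weil algebra. Replace it by the degree zero part of a non-trivial grading, and repeat this for as long as possible.
\begin{enumerate}[(a)]
\item The process ends in a core $W^\circ$, which up to isomorphism is independent of the choices made.
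\item The atoms $D_V$ and $D_W$ are homotopy equivalent if and only if $V^\circ \cong W^\circ$.
\item The atom $D_W$ is contractible if and only if $W^\circ = k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each step lowers the dimension, so the process ends in a core. By Lemma \ref{lemCollapse}, it preserves the homotopy type of the atom. Since $k$ is a core and $D_k=1$, all three statements will follow if homotopy equivalent cores are isomorphic.

Let $C$ be a core. The subset $\Aut(C) \subseteq \Alg(C,C)$ is open, being the locus where the determinant is non-zero, and it is closed by Lemma \ref{lemDegeneration}. By Lemma \ref{lemClasses}, an endomorphism of $C$ homotopic to the identity is therefore invertible.

Now let $f : C \to C'$ and $g : C' \to C$ be homotopy inverse homomorphisms between cores. Then $gf$ and $fg$ are both invertible, so $f$ is an isomorphism.
\end{proof}

\section{Categories of atoms}
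\label{secRealisation}

We now construct Weil algebras whose homomorphisms can be listed explicitly. All relations will be placed in the top two degrees. This lets us arrange that they determine the linear part of a homomorphism up to finitely many possibilities, while placing no condition on its higher terms.

\subsection*{Weil algebras from pointed sets}

\begin{definition}[Pointed systems]
Fix $r \geqslant 0$. A \textbf{pointed system} is a finite set $X$ with a base point $0$ and functions $s_1,\dots,s_r : X \to X$ fixing $0$. A \textbf{morphism} of pointed systems is a function that preserves $0$ and commutes with each $s_i$.
\end{definition}

\begin{construction}[The Weil algebra of a pointed system]
\label{cnsWeil}
Fix $N \geqslant 2r+8$ such that $d = N-1$ is invertible in $k$. Given a pointed system $X$, let $P(X)$ be the polynomial algebra on variables $u_x$ and $v_x$, for $x \in X \setminus \{0\}$. Put $u_0=v_0=0$, and for $x \in X$ write
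$$m_j(x) = u_x^{\,j}\, v_x^{\,N-j} \qquad (3 \leqslant j \leqslant N-3)$$
Let $I(X) \subseteq P(X)$ be the linear span of the following \textbf{relators}:
\begin{enumerate}[label=(R\arabic*)]
\item The monomials of degree greater than $N$;
\item The monomials of degree $N$ in which some variable has exponent at least $N-2$;
\item $u_x^d - m_3(x)$, \ $v_x^d - m_3(x)$ \ and \ $m_4(x)-m_3(x)$, for $x \in X$;
\item $m_{2i+3}(x) - m_{2i+4}(s_ix)$, for $x \in X$ and $1 \leqslant i \leqslant r$.
\end{enumerate}
Then $I(X)$ is an ideal, and $W(X) = P(X)/I(X)$ is a Weil algebra, whose maximal ideal we denote by $\mm_X$. A morphism $\sigma : X \to Y$ induces a homomorphism $W(\sigma) : W(X) \to W(Y)$ by $u_x \mapsto u_{\sigma x}$ and $v_x \mapsto v_{\sigma x}$, and this makes $W$ a functor.
\end{construction}

\begin{verification}
The product of a variable with a monomial of degree at least $N$ is of type (R1). The product of a variable with $u_x^d$ or $v_x^d$, for $x \ne 0$, is of type (R2). So $I(X)$ is an ideal. Its elements have no constant term, so by (R1) the quotient is a Weil algebra.

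The substitution induced by $\sigma$ takes each relator to zero or to a relator of the same type. For (R4) this uses $\sigma s_i = s_i \sigma$. Functoriality is clear.
\end{verification}

\begin{numbered}
\label{parFunctionals}
We record three properties of $W(Y)$. Note first that the monomials $m_j(y)$ with $y \ne 0$ are pairwise distinct, and that none is of type (R2).
\begin{enumerate}[(i)]
\item An element of $I(Y)$ has no terms of degree less than $d$, and its part of degree $d$ is a linear combination of $d$-th powers of variables.
\item For $y \ne 0$, let $\lambda_y : P(Y) \to k$ take a polynomial to the sum of its coefficients of $u_y^d$, $v_y^d$, $m_3(y)$ and $m_4(y)$. This vanishes on every relator, so it is a linear functional on $W(Y)$. In particular, the $d$-th power of every variable is non-zero in $W(Y)$.
\item For each $i$, the function $Y \to W(Y)$ given by $y \mapsto m_{2i+4}(y)$ is injective. To see this, fix $y \ne 0$ and take the sum of the coefficients of $m_{2i+4}(y)$ and of all $m_{2i+3}(y')$ with $s_iy'=y$. This functional vanishes on every relator. Its value on $m_{2i+4}(y'')$ is $1$ if $y''=y$ and is $0$ otherwise.
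\end{enumerate}
\end{numbered}

\begin{lemma}[Higher terms are unconstrained]
\label{lemHigher}
Let $A$ be a $k$-algebra. For each variable $z$ of $P(X)$, let $\ell_z \in W(Y)$ be zero or a scalar multiple of a variable, and let $q_z \in A \otimes \mm_Y^2$. Then the two homomorphisms $P(X) \to A \otimes W(Y)$ given by
$$z \mapsto \ell_z \qquad \text{and} \qquad z \mapsto \ell_z+q_z$$
agree on $I(X)$.
\end{lemma}

\begin{proof}
They agree on monomials of degree at least $N$, since $\mm_Y^{N+1}=0$. The only other monomials that occur in relators are the powers $z^d$. We have
$$(\ell_z+q_z)^d = \ell_z^d + d\,\ell_z^{d-1}q_z + \sum_{j \geqslant 2} \binom{d}{j}\ell_z^{d-j}q_z^j$$
The final sum lies in $A \otimes \mm_Y^{d+2}$, which is zero. Since $d-1=N-2$, the relators (R1) and (R2) give $\ell_z^{d-1}\mm_Y^2=0$, so the middle term vanishes too.
\end{proof}

\begin{lemma}[Linear terms are rigid]
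\label{lemRigid}
For every homomorphism $\varphi : W(X) \to W(Y)$ there is a unique morphism of pointed systems $\sigma : X \to Y$ such that $\varphi(z) \equiv W(\sigma)(z) \pmod{\mm_Y^2}$ for all variables $z$.
\end{lemma}

\begin{proof}
Uniqueness holds because the variables of $P(Y)$ form a basis of $\mm_Y/\mm_Y^2$, by \ref{parFunctionals}(i).

Each $\varphi(z)$ is nilpotent. It is therefore represented by a polynomial $\ell_z+q_z$, where $\ell_z$ is a linear form and $q_z$ has no terms of degree less than $2$. Let $z$ be $u_x$ or $v_x$. Substituting into the relator $z^d-m_3(x)$ gives an element of $I(Y)$ whose part of degree $d$ is $\ell_z^d$.

Suppose that two distinct variables $w,w'$ occurred in $\ell_z$, with non-zero coefficients $\alpha,\beta$. Then $w^{d-1}w'$ would occur in $\ell_z^d$ with coefficient $d\alpha^{d-1}\beta \ne 0$, contradicting \ref{parFunctionals}(i). So each $\ell_z$ is zero or a multiple of a variable. By Lemma \ref{lemHigher}, the substitution $z \mapsto \ell_z$ also takes every relator to zero in $W(Y)$.

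Fix $x \ne 0$, and write $\ell = \ell_{u_x}$ and $\ell' = \ell_{v_x}$. By (R3), in $W(Y)$ we have
\begin{equation}
\label{eqRigid}
\ell^{\,d} \;=\; (\ell')^{d} \;=\; \ell^{\,3}(\ell')^{N-3} \;=\; \ell^{\,4}(\ell')^{N-4}
\end{equation}
By \ref{parFunctionals}(ii), if one of $\ell,\ell'$ is zero then both are. In that case put $\sigma x=0$.

Otherwise write $\ell = \alpha w$ and $\ell' = \beta w'$, with $w,w'$ variables and $\alpha,\beta \ne 0$. Let $y$ be such that $w \in \{u_y,v_y\}$. Applying $\lambda_y$ to \eqref{eqRigid} gives
$$\alpha^d = \alpha^3\beta^{N-3}\,\lambda_y\big(w^3(w')^{N-3}\big)$$
So the monomial $w^3(w')^{N-3}$ is $m_3(y)$ or $m_4(y)$. Since $N \geqslant 8$, comparison of exponents shows that it is $m_3(y)$, with $w=u_y$ and $w'=v_y$. Applying $\lambda_y$ to \eqref{eqRigid} now gives
$$\alpha^{N-1} = \alpha^3\beta^{N-3} = \alpha^4\beta^{N-4}$$
The second equation yields $\alpha=\beta$, and the first then yields $\alpha=1$. Put $\sigma x=y$.

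With $\sigma 0=0$, we have now defined a pointed function for which $\ell_{u_x} = u_{\sigma x}$ and $\ell_{v_x} = v_{\sigma x}$. Using (R4) first for $X$ and then for $Y$, we find that in $W(Y)$
$$m_{2i+4}(\sigma s_ix) = m_{2i+3}(\sigma x) = m_{2i+4}(s_i\sigma x)$$
Hence $\sigma s_i=s_i\sigma$ by \ref{parFunctionals}(iii).
\end{proof}

\begin{theorem}[Pointed systems as atoms]
\label{thmSystems}
The assignment $X \mapsto D_{W(X)}$ defines a full and faithful contravariant functor from the category of pointed systems to $\At(\E_k)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thmAtoms} and \ref{parFamilies}, we must show that each $\varphi : W(X) \to W(Y)$ is homotopic to $W(\sigma)$ for exactly one $\sigma$.

Take $\sigma$ as in Lemma \ref{lemRigid}, and write $\varphi(z) = W(\sigma)(z)+q_z$ with $q_z \in \mm_Y^2$. By Lemma \ref{lemHigher}, the assignment
$$z \mapsto 1 \otimes W(\sigma)(z) + t \otimes q_z$$
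defines a family over the line. It equals $W(\sigma)$ at $t=0$ and $\varphi$ at $t=1$.

For uniqueness, consider the function sending a homomorphism to its linear part $\mm_X/\mm_X^2 \to \mm_Y/\mm_Y^2$. It is continuous, and by Lemma \ref{lemRigid} its image is finite, hence discrete. So it is constant on connected components, and therefore on homotopy classes by Lemma \ref{lemClasses}. The linear part of $W(\sigma)$ determines $\sigma$.
\end{proof}

\begin{example}[A non-contractible atom]
\label{exSmall}
Take $k=\mathbb{R}$, $r=0$ and $N=8$, and let $X$ have one element besides its base point. Then $W(X)$ is the quotient of $\mathbb{R}[u,v]$ by the relations
$$u^7=v^7=u^3v^5=u^4v^4 \qquad \text{and} \qquad u^6(u,v)^2=v^6(u,v)^2=(u,v)^9=0$$
The object $T = D_{W(X)}$ of the Cahiers topos is an atom with exactly one point. Since $X$ has two endomorphisms, $\Pi(T^T)$ has two elements. Thus $T$ is not contractible, and $\Pi(T^T) \not\cong \Pi T$.

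This answers Question \ref{qMain} affirmatively. By \ref{parFacts} and \ref{parContinuity}, the answer is unchanged if we also require sufficient cohesion and the continuity axiom.
\end{example}

\subsection*{Realising finite categories}

\begin{theorem}[Finite categories of atoms]
\label{thmFinite}
Let $\E_k$ be the Cahiers topos or the Zariski topos of an algebraically closed field. A category $\mathbb{A}$ with finitely many objects admits a full and faithful functor to $\At(\E_k)$ if and only if it is finite and has zero morphisms.
\end{theorem}

\begin{proof}
($\Rightarrow$) The hom sets of $\At(\E_k)$ are finite by Theorem \ref{thmAtoms} and Lemma \ref{lemClasses}. It has zero morphisms by Lemma \ref{lemProjective}.

($\Leftarrow$) Let $r$ be the number of morphisms of $\mathbb{A}$, and index the operations of a pointed system by these morphisms. For an object $a$, let $X_a$ be the set of morphisms with domain $a$, with all the zero morphisms identified to a single base point. For $g : b \to b'$, put $s_g(x) = g \circ x$ if $x$ is non-zero with codomain $b$, and $s_g(x)=0$ otherwise.

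A morphism $f : a \to a'$ induces a morphism of pointed systems $X_{a'} \to X_a$ by precomposition. By Theorem \ref{thmSystems}, it suffices to prove that this contravariant functor is full and faithful.

If $\mathrm{id}_{a'}$ is a zero morphism, then $\mathbb{A}(a,a')$ and $X_{a'}$ are singletons and there is nothing to prove. Otherwise, let $\sigma : X_{a'} \to X_a$ be a morphism. The element $\sigma(\mathrm{id}_{a'})$ is fixed by $s_{\mathrm{id}_{a'}}$, so it is represented by a unique $f \in \mathbb{A}(a,a')$. For each non-zero $x \in X_{a'}$ we have
$$\sigma(x) = \sigma(s_x(\mathrm{id}_{a'})) = s_x(f) = x \circ f$$
So $\sigma$ is induced by $f$, and evaluation at $\mathrm{id}_{a'}$ shows that it is induced by no other morphism.
\end{proof}

\begin{corollary}[Monoids of self-maps]
A monoid is isomorphic to $\Pi(T^T)$ for some atom $T$ of $\E_k$ if and only if it is finite and has a zero. In particular, every finite group is the group of homotopy classes of self-equivalences of an atom.
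\end{corollary}

\begin{proof}
The first statement is the one-object case of Theorem \ref{thmFinite}. For the second, adjoin a zero to the group.
\end{proof}

\subsection*{Realising small categories}

The finiteness in Theorem \ref{thmFinite} is a feature of the two toposes considered. In general, the zero morphisms of Lemma \ref{lemProjective} are the only obstruction.

\begin{theorem}[Small categories of atoms]
\label{thmSmall}
For a small category $\mathbb{A}$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mathbb{A}$ has zero morphisms;
\item There is a full and faithful functor $\mathbb{A} \to \At(\E)$ for some topos $\E$ precohesive over $\Set$;
\item There is such a functor for which $\E$ is a sufficiently cohesive presheaf topos and every atom in the image has exactly one point.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) follows from Lemma \ref{lemProjective}.

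Assume (i). The presheaves $\mathbb{A}(-,a)$ are pointed by the zero morphisms. Let $\mathbb{B}$ consist of their finite products in the category of pointed presheaves on $\mathbb{A}$. Then $\mathbb{B}$ is small, has finite products, and has a zero object $o$. It contains $\mathbb{A}$ as a full subcategory by the Yoneda lemma.

Let $\mathbb{F}$ be a skeleton of the category of non-empty finite sets, and let $\E$ be the topos of presheaves on $\mathbb{B} \times \mathbb{F}$. The points of an object $(b,n)$ are the elements of $n$. So Lemma \ref{lemSite}, for the trivial topology, shows that $\E$ is precohesive and sufficiently cohesive. Every representable is an atom, since exponentiation by it is a precomposition functor.

Let $T_a=(a,1)$, which has exactly one point. Then
$$\big((T_{a'})^{T_a}\big)(b,n) = \mathbb{B}(b \times a,a')$$
Since $b$ has only one point, all points of $(b,n)$ induce the same restriction map on this presheaf. The relation in Lemma \ref{lemSite}(a) is therefore equality, and $[T_a,T_{a'}] = \mathbb{A}(a,a')$.
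\end{proof}

\begin{numbered}
The same toposes supply another example that is noted as missing in \cite{RS}, namely one in which $\nabla$ does not reflect atoms. Indeed $(\nabla 2)(b,n) = 2^n$, so $\nabla 2$ is the representable presheaf $(o,2)$ and is an atom. The set $2$ is not an atom, since squaring does not preserve coproducts of sets.
\end{numbered}

\section{Future work}
\label{secFuture}

\subsection*{Higher homotopy}

The components of the spaces $\Alg(W(X),W(Y))$ are affine spaces, so our examples have no higher homotopy. It would be interesting to know which topological monoids arise, up to homotopy, as $\Alg(W,W)$ for a real Weil algebra $W$.

\subsection*{Small cores}

The algebra of Example \ref{exSmall} has dimension $36$, and was chosen for ease of verification. By Theorem \ref{thmCores}, finding the smallest non-contractible atom amounts to finding the least dimension of a core other than $k$. We have not determined this number.

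\end{document}
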